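\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tri}[1]{\mathsf{tr}(#1)}
\newcommand{\pt}[1]{\mathsf{pt}(#1)}
\newcommand{\ppt}[1]{\mathsf{ppt}(#1)}
\newcommand{\ptw}[2]{\mathsf{pt}_{#1}(#2)}

\begin{document}

\title{On the Number of Pseudo-Triangulations per Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the number of pseudo-triangulations of a planar point set with its number of triangulations. We prove that every set of $N$ points in general position has at most $2.327^N$ pointed pseudo-triangulations, and at most $3.305^N$ pseudo-triangulations, per triangulation. The previous bases were $2.97$ and $4$, and no bases below $2$ and $3$ are possible. The proof uses a charging scheme that runs over all pseudo-triangulations at once and yields a differential inequality for their generating polynomial.

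The same inequality shows that a uniformly random triangulation of any such set has at least $3N/4-3$ flippable edges in expectation.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $N$ points in the plane, no three on a line. A \emph{plane graph} on $S$ has vertex set $S$ and non-crossing straight edges. A simple polygon is a \emph{pseudo-triangle} if exactly three of its angles are convex. These three vertices are its \emph{corners}, and the chains between them are its \emph{sides}. A \emph{pseudo-triangulation} of $S$ is a connected plane graph on $S$ that tiles the convex hull with pseudo-triangles. A vertex is \emph{pointed} if one of its angles exceeds $\pi$, and a pseudo-triangulation is pointed if all of its vertices are. Triangulations form the opposite extreme, where only the hull vertices are pointed. See~\cite{RSS08} for background.

Ajtai et al.~\cite{ACNS82} showed that a point set has only exponentially many plane graphs. Many later bounds for particular classes of graphs compare the class with the triangulations of the same set. The number of triangulations is $O((300/11)^N)$, by a recent result of Gabrielsson, Sheffer, and Sober\'on~\cite{GSS}.

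For pseudo-triangulations, this comparison began with Randall, Rote, Santos, and Snoeyink~\cite{RRSS01}. They proved that a set with $n$ interior points has at most $3^n$ pointed pseudo-triangulations per triangulation. Ben-Ner, Schulz, and Sheffer~\cite{BSS13} lowered this to $O^*(2.97^N)$, where $O^*$ hides polynomial factors, and suggested that much more should be possible. They also observed that the ratio $O(3^N)$ for \emph{all} pseudo-triangulations, used in~\cite{AHHHKV07}, had never been proved, and they established $4^N$ in its place.

In the other direction, Aichholzer, Orden, Santos, and Speckmann~\cite{AOSS08} showed that the two ratios are $\Theta(2^N)$ and $\Theta(3^N)$ for the \emph{single chain}. We close about two thirds of the gap between the bases in each case; see Table~\ref{tab:1}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Graph class} & \textbf{Lower bound} & \textbf{Previous bound} & \textbf{New bound}\\
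\hline\hline
Pointed pseudo-triang. & $\Omega(2^N)$ \cite{AOSS08} & $O^*(2.97^N)$ \cite{BSS13} & $2.327^N$\\
\hline
All pseudo-triang. & $\Omega(3^N)$ \cite{AOSS08} & $4^N$ \cite{BSS13} & $3.305^N$\\
\hline
\end{tabular}
\caption{The maximum number of graphs per triangulation of a set of $N$ points.}
\label{tab:1}
\end{table}

The factor $3$ of Randall et al.\ is caused only by vertices of degree three. This observation drives the improvement in~\cite{BSS13}, but the argument there gains only while few vertices are pointed. Our argument gains throughout. We weigh each pseudo-triangulation by $z^p$, where $p$ is its number of pointed interior vertices, and move charge between pseudo-triangulations that may have different pointed vertices.

Charging across triangulations is due to Sharir and Welzl~\cite{SW06}. The scheme closest to ours is that of Sharir, Sheffer, and Welzl~\cite{SSW11}, who bound the number of degree-three vertices in a random triangulation by means of flips and separable edges. We extend their idea in two ways. Vertices of higher degree also pass charge on, and the scheme allows any number of pointed vertices.

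Section~\ref{sec:first} collects the basic facts and derives first bounds on the maximum numbers of pseudo-triangulations. Section~\ref{sec:charge} contains the charging scheme. Section~\ref{sec:ratio} proves our main result, Theorem~\ref{th:main}, and a corollary on flippable edges.

We do not determine the optimal bases. Nor do we settle the conjectured inequality in the opposite direction, that pointed pseudo-triangulations are always at least as numerous as triangulations~\cite{AOSS08,RRSS01}.

\medskip
\noindent\textbf{Notation.}
The set $S$ has $h$ hull vertices and $n=N-h$ interior points. We write $\tri{S}$, $\pt{S}$, and $\ppt{S}$ for its numbers of triangulations, pseudo-triangulations, and pointed pseudo-triangulations. Their maxima over $N$-point sets are $\tri{N}$, $\pt{N}$, and $\ppt{N}$. The number of pseudo-triangulations whose set of pointed interior vertices is $W$ is $\ptw{W}{S}$. For a plane graph $G$, we let $p(G)$ be its number of pointed interior vertices.

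\section{Separable edges and first bounds}\label{sec:first}

An edge $e$ incident to a non-pointed vertex $v$ of $G$ is \emph{separable at $v$} if $v$ is pointed in $G-e$. Equivalently, the two angles at $v$ next to $e$ add up to more than $\pi$. Let $s(v,G)$ be the number of edges that are separable at $v$.

We use three standard facts~\cite{AABK03,OS05,RSS08}. In the last two, $G$ is a pseudo-triangulation.

\begin{itemize}
\item[(P1)] A connected plane graph $G$ on $S$ has at most $2N+n-3-p(G)$ edges. Equality holds exactly for pseudo-triangulations.

\item[(P2)] Let $v$ be a pointed interior vertex of $G$, with its reflex angle in the face $\Delta$. There is exactly one edge whose insertion makes $v$ non-pointed, keeps all other pointed vertices pointed, and gives a pseudo-triangulation. It is the first edge of the shortest path in $\Delta$ from $v$ to the corner opposite the side containing $v$.

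\item[(P3)] Let $e$ be a non-hull edge of $G$ that is separable at neither endpoint. There is exactly one edge $e'\ne e$ such that $G-e+e'$ is a pseudo-triangulation with the same pointed vertices as $G$. To find it, glue the two faces incident to $e$ along $e$, and take the shortest path in this region between their corners opposite to $e$. This path consists of $e'$ and possibly some boundary edges.
\end{itemize}

We call the edge in (P2) the \emph{completing edge} of $v$, and denote the resulting pseudo-triangulation by $G^v$. If $v$ is non-pointed, we set $G^v=G$.

The operation in (P3) is a \emph{flip}. Since $G-e$ has the same pointed vertices as $G$, the inserted edge $e'$ is separable at neither endpoint, and flipping it restores $G$.

\begin{lemma}\label{le:sep}
Let $v$ be a non-pointed vertex of a pseudo-triangulation $G$.
\begin{itemize}
\item[(a)] If $e$ is separable at $v$, then $e$ is not separable at its other endpoint, $G-e$ is a pseudo-triangulation, and $(G-e)^v=G$.
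\item[(b)] We have $s(v,G)=3$ if $v$ has degree $3$, $s(v,G)=2$ if it has degree $4$, and $s(v,G)\le2$ otherwise. Any two edges separable at $v$ are consecutive around $v$.
\end{itemize}
\end{lemma}

\begin{proof}
All faces of $G$ are bounded by simple polygons, so $G$ is $2$-connected. Applying (P1) to $G-e$ shows that at most one vertex becomes pointed, and that $G-e$ is a pseudo-triangulation. The last claim of (a) follows from the uniqueness in (P2).

Two non-consecutive separable edges would give four distinct angles at $v$ whose sum exceeds $2\pi$. If the degree is at least $4$, no three edges are pairwise consecutive, so $s(v,G)\le2$. In degree $4$, exactly one edge of each opposite pair is separable. In degree $3$, all edges are separable.
\end{proof}

The next inequality refines that of~\cite{RRSS01}. For sets in almost convex position it holds with equality, as shown in~\cite{AOSS08}.

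\begin{lemma}\label{le:delete}
For every set $W$ of interior points and every $v\in W$,
\[
\ptw{W}{S}\le 2\,\ptw{W\setminus\{v\}}{S}+\ptw{W\setminus\{v\}}{S\setminus\{v\}}.
\]
\end{lemma}

\begin{proof}
By (P2) and Lemma~\ref{le:sep}(a), $\ptw{W}{S}$ is the sum of $s(v,G)$ over the graphs $G$ counted by $\ptw{W\setminus\{v\}}{S}$. By Lemma~\ref{le:sep}(b), it remains to count those $G$ in which $v$ has degree $3$.

For such a graph, (P1) implies that $G-v$ is a pseudo-triangulation of $S\setminus\{v\}$ with the same pointed vertices. Let $\Delta$ be its face containing $v$. Each edge at $v$ ends at a corner of $\Delta$, or at a reflex vertex that stays pointed. In the second case, continue along the boundary of $\Delta$ around the reflex angle until reaching a corner. In both cases we obtain a locally shortest path from $v$ to a corner. Such paths are unique in a simple polygon, so $G-v$ determines all three edges at $v$.
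\end{proof}

\begin{corollary}
$\ppt{N}=O(55.55^N)$ and $\pt{N}=O(82.82^N)$.
\end{corollary}

\begin{proof}
Iterating Lemma~\ref{le:delete} gives
\[
\ptw{W}{S}\le\sum_{U\subseteq W}2^{|W\setminus U|}\,\tri{S\setminus U}.
\]
We have $\tri{N}=O(\tau^N)$ with $\tau=300/11$~\cite{GSS}. The binomial theorem now gives $\ppt{N}=O((2\tau+1)^N)$ and $\pt{N}=O((3\tau+1)^N)$.
\end{proof}

The corresponding bases in~\cite{BSS13} are $89.1$ and $120$.

\section{A charging scheme across pseudo-triangulations}\label{sec:charge}

Fix $z>0$. Give each pseudo-triangulation $G$ of $S$ the \emph{weight} $w(G)=z^{p(G)}$, and set
\[
Z=Z(z)=\sum_G w(G)=\sum_W z^{|W|}\,\ptw{W}{S}.
\]
Adapting a term from~\cite{SW06}, we call $(v,G)$ a \emph{vint} if $v$ is a non-pointed vertex of the pseudo-triangulation $G$. Its weight is $w(G)$ and its \emph{type} is $s(v,G)$. Let $V_j$ be the total weight of the vints of type $j$. The goal of this section is to show that type $3$ is not too common.

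\begin{theorem}\label{th:charge}
For every $z>0$,
\[
3V_3\le\frac{1+4z}{1+2z}\,V_2+4V_1+5V_0+\frac{hZ}{1+z}.
\]
\end{theorem}

We first describe what can happen when we try to add an edge inside a given angle. Either we meet the hull, or a neighbor blocks the attempt, or a flip succeeds.

\begin{lemma}\label{le:cases}
Let $(v,G)$ be a vint, let $\alpha$ be the angle between consecutive edges $va$ and $vb$, and let $\Delta$ be the face containing $\alpha$. At least one of the following holds.
\begin{itemize}
\item[(H)] $\Delta$ is the triangle $vab$, and $ab$ is a hull edge.
\item[(B)] Some $x\in\{a,b\}$ is an interior point, and in $G^x$ the edge that follows $xv$ around $x$, on the side of $\Delta$, is separable at $x$.
\item[(F)] Flipping an edge $e$ not incident to $v$ inserts an edge $vu$ inside $\alpha$. Moreover, either
\begin{itemize}
\item[(F1)] $e$ is not incident to $u$, or
\item[(F2)] $u$ is an interior vertex of degree $2$ in $G$, and $G^u=G+uv$.
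\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
Assume that (H) and (B) fail. If $a$ or $b$ were reflex in $\Delta$, its completing edge would give (B). Hence the corners of $\Delta$ are $v,a,b$.

Let $e$ be any edge of the side from $a$ to $b$. Hull vertices are not reflex in $\Delta$, so if $e$ were a hull edge we would have (H). Also, $e$ is separable at neither endpoint: the inner vertices of the side are pointed, and separability at $a$ or $b$ would give (B). Thus $e$ can be flipped.

Let $\Delta'$ be the other face at $e$, and let $c$ be its corner opposite to $e$. Let $\gamma$ be the shortest path from $v$ to $c$ described in (P3).

Suppose that $\gamma$ starts with a boundary edge $vx$, where $x\in\{a,b\}$. Then $\gamma$ bends at $x$, so the glued region has a reflex angle there. Since $x$ is a corner of $\Delta$, it must be an endpoint of $e$. It is an interior point and is pointed in $G-e$. As $e$ is not separable, $x$ is also pointed in $G$, and its reflex angle must lie in $\Delta'$.

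So $x$ is an inner vertex of the side of $\Delta'$ opposite to $c$. The rest of $\gamma$ is the shortest path from $x$ to $c$ in $\Delta'$, which starts with the completing edge of $x$. This is therefore the edge inserted by the flip, and the result of the flip is $G^x-e$. Since $x$ is pointed in that graph, $e$ is separable at $x$ in $G^x$. This is (B), a contradiction.

Consequently, flipping any edge $e$ of the side inserts an edge $vu_e$ inside $\alpha$, with $u_e\notin\{a,b\}$. If some $u_e$ is not an endpoint of $e$, we have (F1).

Otherwise, each edge of the side selects one of its endpoints, which is an inner vertex of the side. There are more edges than inner vertices, so two edges $e,f$ select the same vertex $u$. The segment $uv$ crosses no edge of $G-e$ or of $G-f$, so it is a diagonal of $\Delta$. Thus $G^u=G+uv$. The three edges $e,f,uv$ are all separable at $u$ in $G^u$. By Lemma~\ref{le:sep}(b), $u$ has degree $3$ in $G^u$, which gives (F2).
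\end{proof}

We distinguish two kinds of angles of a vint $(v,G)$. An angle is \emph{sending} if both of its edges are separable at $v$. It is \emph{receiving} if exactly one of them is, and the other edge is then its \emph{free edge}. By Lemma~\ref{le:sep}(b), their numbers are as follows.
\[
\begin{array}{l|cccc}
\text{type} & 0&1&2&3\\ \hline
\text{sending angles} & 0&0&1&3\\
\text{receiving angles} & 0&2&2&0
\end{array}
\]

For an edge $vx$ that is separable at $v$ in a pseudo-triangulation $H$, define
\[
\mathcal F(H,v,x)=\{H\}\cup\{H-g:\ g\text{ is separable at }v,\ g\ne vx\}.
\]
Every $K$ in this family satisfies $K^v=H$ and has the same edges at $x$ as $H$. The total weight of the family is
\begin{equation}\label{eq:family}
\bigl(1+(s(v,H)-1)z\bigr)\,w(H).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:charge}]
Set $c_3=1$ and $c_2=(1+z)/(1+2z)$, so that
\begin{equation}\label{eq:rates}
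(1+2z)\,c_s=1+(s-1)z\qquad(s=2,3).
\end{equation}
Place a charge of $c_sw(G)$ on every sending angle $\alpha$ of every vint $(v,G)$ of type $s$. The total charge is $3V_3+c_2V_2$. For each sending angle, fix one alternative of Lemma~\ref{le:cases} that holds, together with its witnesses, and move the charge by the corresponding rule below.

\medskip
\noindent\emph{Rule 1: case (H).}
Send the charge to the hull edge $ab$.

Fix $ab$ and an order of its endpoints, and let $X$ be the total weight of the graphs $G$ that send charge to it. In each of them, $va$ is separable at $v$. The map $G\mapsto G-va$ is injective, since $v$ is the neighbor of $b$ next to $a$ on the inner side, and $G=(G-va)^v$. This neighbor is pointed in the image and non-pointed in $G$. Hence $(1+z)X\le Z$, and the hull edges receive at most $hZ/(1+z)$ in total.

\medskip
\noindent\emph{Rule 2: case (B).}
Let $H=G^x$. Since $xv$ is already an edge of $G$, the edges at $v$ are the same in $G$ and $H$. As $\alpha$ is sending, $xv$ is separable at $v$. By Lemma~\ref{le:sep}(a), it is not separable at $x$ in $H$. Thus the angle $\beta$ of $(x,H)$ next to $xv$, on the side of $\alpha$, is a receiving angle with free edge $xv$. Collect the charge at the triple $(x,H,\beta)$.

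This triple determines $v$, $\alpha$, and $s=s(v,H)$. The graph $G$ is either $H$, or $H$ minus one of the at most two edges separable at $x$. The triple therefore collects at most $c_s(1+2z)w(H)$. By \eqref{eq:family} and \eqref{eq:rates}, this is the weight of $\mathcal F(H,v,x)$. Distribute the collected charge, in proportion to weight, among the angles $\beta$ of the vints $(x,K)$ with $K\in\mathcal F(H,v,x)$.

A receiving angle of a vint $(x,K)$ determines $v$ through its free edge, and so determines $H=K^v$. We conclude:
\begin{quote}
$(*)$ Under Rule 2, a receiving angle of $(x,K)$ gets at most $w(K)$. It gets nothing unless its free edge $xv$ is separable at $v$ in $K^v$.
\end{quote}

\noindent\emph{Rule 3: case (F) with $s=2$, or case (F1) with $s=3$.}
Send the charge to $(v,K)$, where $K$ is the result of the flip.

The charge is at most $w(G)=w(K)$. The vint $(v,K)$ and the new edge $vu$ determine $G$ and $\alpha$, so at most one charge arrives through each edge at $v$.

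The edges at $v$ in $K$ are those of $G$ together with $vu$. Hence $vu$ is not separable at $v$, and every edge separable at $v$ in $K$ is also separable at $v$ in $G$. If $s=3$, then $v$ has degree $4$ in $K$, and $(v,K)$ has type $2$. If $s=2$, then $va$ and $vb$ are no longer consecutive in $K$, and $(v,K)$ has type $0$ or $1$.

\medskip
\noindent\emph{Rule 4: case (F2) with $s=3$.}
Let $H=G^u=G+uv$. In $H$, the vertex $u$ has degree $3$ and $v$ has degree $4$. Distribute the charge $w(G)=z\,w(H)$, in proportion to weight, among the vints $(v,K)$ with $K\in\mathcal F(H,u,v)$. By \eqref{eq:family}, each of them gets $\frac{z}{1+2z}w(K)$.

We claim that a vint $(v,K)$ is charged in this way at most once. The neighbor $u$ determines $G=K^u-uv$ and $\alpha$. Suppose then that two different neighbors $u,u'$ occur. Each of them is either non-pointed of degree $3$ or pointed of degree $2$ in $K$.

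The segment $uu'$ cannot be the completing edge of both, since a completing edge makes only one vertex non-pointed. We may therefore assume that passing from $K$ to $K^u$ adds no edge at $u'$. Then both $v$ and $u'$ are non-pointed of degree $3$ in $(K^u-uv)^{u'}$. The edge $vu'$ is separable at both ends in this graph, contrary to Lemma~\ref{le:sep}(a). This proves the claim.

\medskip
\noindent\emph{The charge received by a vint $(v,K)$.}
We go through the four types.

A vint of type $3$ has no receiving angle, and Rules 3 and 4 only charge vertices of degree at least $4$. It receives nothing.

Let $(v,K)$ have type $2$. If it is charged by Rule 3 through an edge $vu$, then $v$ has degree $4$, and the flip from $G$ to $K$ satisfies (F1). The edge $vu$ is the free edge of one of the two receiving angles, and we show that this angle gets nothing from Rule 2.

Otherwise, by $(*)$, the edge $uv$ is separable at $u$ in $K^u$. It is not separable in $K$, having been inserted by a flip. So $u$ is pointed in $K$; let $g$ be its completing edge. Then $K^u-uv=K-uv+g$ is a pseudo-triangulation with the same pointed vertices as $K$. By the uniqueness in (P3), it equals $G$. The flip thus removed $g$, which is incident to $u$, contrary to (F1).

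Rules 2 and 3 therefore give a vint of type $2$ at most $2w(K)$ together. With Rule 4, it receives at most $\bigl(2+\frac{z}{1+2z}\bigr)w(K)$.

A vint of type $1$ gets at most $2w(K)$ from Rule 2. When it is charged by Rule 3, its separable edge is one of the two edges of $\alpha$, so the new edge is consecutive to it. There are only two such edges. The total is at most $4w(K)$.

A vint of type $0$ is charged only by Rule 3. Let $e_1,\dots,e_d$ be its edges in cyclic order, and let $\theta_i$ be the angle between $e_i$ and $e_{i+1}$. If a charge arrives through $e_i$, then $e_{i+1}$ was separable before $e_i$ was inserted, so $\theta_{i-1}+\theta_i+\theta_{i+1}>\pi$. These $d$ sums add up to $6\pi$, so at most five of them exceed $\pi$. The total is at most $5w(K)$.

Comparing the charge placed with the charge received gives
\[
3V_3+\frac{1+z}{1+2z}\,V_2\le\Bigl(2+\frac{z}{1+2z}\Bigr)V_2+4V_1+5V_0+\frac{hZ}{1+z},
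\]
which is the asserted inequality.
\end{proof}

\section{The number of pseudo-triangulations per triangulation}\label{sec:ratio}

The polynomial $Z$ contains all three numbers that we wish to compare: $Z(0)=\tri{S}$, $Z(1)=\pt{S}$, and the coefficient of $z^n$ is $\ppt{S}$. Theorem~\ref{th:charge} limits its rate of growth.

\begin{lemma}\label{le:ode}
For every $z\ge0$,
\[
\frac{Z'(z)}{Z(z)}\le n\,\frac{9+24z}{4+19z+24z^2}+\frac{h}{4(1+z)(1+2z)}.
\]
\end{lemma}

\begin{proof}
By continuity, we may assume $z>0$. Let $V=V_0+V_1+V_2+V_3$. A pseudo-triangulation $G$ has $n-p(G)$ non-pointed vertices, so
\begin{equation}\label{eq:V}
V=nZ-zZ'.
\end{equation}
Consider the triples $(v,G,e)$ with $e$ separable at $v$. The map $(v,G,e)\mapsto(v,G-e)$ is a bijection onto the pseudo-triangulations with a marked pointed interior vertex, and it multiplies the weight by $z$. Hence
\begin{equation}\label{eq:Zprime}
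Z'=V_1+2V_2+3V_3=2V+(V_3-V_1-2V_0).
\end{equation}

Set $\lambda=(1+4z)/(1+2z)\ge1$. Adding $\lambda V_3$ to both sides of Theorem~\ref{th:charge} and using $3+\lambda\ge4$, we get
\[
(3+\lambda)V_3\le\lambda V+(3+\lambda)(V_1+2V_0)+\frac{hZ}{1+z}.
\]
Together with \eqref{eq:Zprime}, this gives
\[
Z'\le\kappa V+\frac{hZ}{4(1+z)},\qquad\text{where}\quad
\kappa=2+\frac{\lambda}{3+\lambda}=\frac{9+24z}{4+10z}.
\]
Substituting \eqref{eq:V}, we obtain
\[
\frac{Z'}{Z}\le\frac{n\kappa}{1+\kappa z}+\frac{h}{4(1+z)(1+\kappa z)}.
\]
The first term equals the first term in the lemma. For the second, use $\kappa\ge2$.
\end{proof}

\begin{theorem}\label{th:main}
Every set $S$ in general position with $h$ hull vertices and $n$ interior points satisfies
\[
\ppt{S}\le2^{h/4}\cdot2.327^{\,n}\cdot\tri{S}
\qquad\text{and}\qquad
\pt{S}\le2^{h/4}\cdot3.305^{\,n}\cdot\tri{S}.
\]
In particular, $\ppt{S}\le2.327^N\,\tri{S}$ and $\pt{S}\le3.305^N\,\tri{S}$.
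\end{theorem}

\begin{proof}
Let $q(z)=4+19z+24z^2$, and note that $9+24z=(q'(z)-1)/2$. We have
\[
I(z):=\int_0^z\frac{dt}{q(t)}
=\frac{2}{\sqrt{23}}\Bigl(\arctan\frac{\sqrt{23}}{19}-\arctan\frac{\sqrt{23}}{19+48z}\Bigr)
\]
and $\int_0^\infty\frac{dt}{(1+t)(1+2t)}=\ln2$. Integrating Lemma~\ref{le:ode} from $0$ to $z$ therefore gives
\[
Z(z)\le2^{h/4}\Bigl(\tfrac12\sqrt{q(z)}\;e^{-I(z)/2}\Bigr)^{n}\,\tri{S}.
\]
For $z=1$, we have $I(1)>0.0733$, so the base is less than $\frac12\sqrt{47}\,e^{-0.03665}<3.305$. For pointed pseudo-triangulations, divide by $z^n$ and let $z\to\infty$. Since $I(\infty)>0.1031$, the base is less than $\sqrt6\,e^{-0.05155}<2.327$.
\end{proof}

Hurtado, Noy, and Urrutia~\cite{HNU99} proved that every triangulation has at least $N/2-2$ flippable edges, and that this is tight. Lemma~\ref{le:ode} shows that the average over the triangulations of a large point set is always considerably higher.

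\begin{corollary}\label{co:flips}
For every set of $N$ points in general position, the expected number of flippable edges in a uniformly random triangulation is at least $3N/4-3$.
\end{corollary}

\begin{proof}
A non-hull edge of a triangulation is unflippable exactly when it is separable at one of its endpoints. So $Z'(0)/Z(0)$ is the expected number of unflippable non-hull edges. By Lemma~\ref{le:ode}, this is at most $(9n+h)/4$. Subtracting it from the number $3n+h-3$ of non-hull edges leaves $3N/4-3$.
\end{proof}

\noindent\textbf{Remark.}
(i) A factor exponential in $h$ is necessary in Theorem~\ref{th:main}. For the \emph{double circle}, which has $h=n$, the two ratios are $(7/3)^n$ and $(10/3)^n$ up to polynomial factors~\cite{AOSS08}. These bases exceed $2.327$ and $3.305$. Thus a family of point sets can match the double circle's ratio per interior point only if a positive fraction of its points lies on the hull.

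(ii) The optimal bases in terms of $N$ lie in $[2,\,2.327]$ and $[3,\,3.305]$. We conjecture that the single chain is extremal for both. The main loss in our scheme comes from vints of type $2$, which may receive two charges while passing on only one.

\begin{thebibliography}{99}

\bibitem{AABK03} O.~Aichholzer, F.~Aurenhammer, P.~Brass, and H.~Krasser, Pseudotriangulations from surfaces and a novel type of edge flip, \emph{SIAM J. Comput.} 32 (2003).

\bibitem{AHHHKV07} O.~Aichholzer, T.~Hackl, C.~Huemer, F.~Hurtado, H.~Krasser, and B.~Vogtenhuber, On the number of plane geometric graphs, \emph{Graphs Combin.} 23 (2007).

\bibitem{AOSS08} O.~Aichholzer, D.~Orden, F.~Santos, and B.~Speckmann, On the number of pseudo-triangulations of certain point sets, \emph{J. Combin. Theory Ser. A} 115 (2008).

\bibitem{ACNS82} M.~Ajtai, V.~Chv\'atal, M.~Newborn, and E.~Szemer\'edi, Crossing-free subgraphs, \emph{Ann. Discrete Math.} 12 (1982).

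\bibitem{BSS13} M.~Ben-Ner, A.~Schulz, and A.~Sheffer, On numbers of pseudo-triangulations, \emph{Comput. Geom.} 46 (2013); arXiv:1210.7126.

\bibitem{GSS} R.~Gabrielsson, A.~Sheffer, and P.~Sober\'on, Constrained Delaunay charging schemes for plane graphs, arXiv:2612.43708.

\bibitem{HNU99} F.~Hurtado, M.~Noy, and J.~Urrutia, Flipping edges in triangulations, \emph{Discrete Comput. Geom.} 22 (1999).

\bibitem{OS05} D.~Orden and F.~Santos, The polytope of non-crossing graphs on a planar point set, \emph{Discrete Comput. Geom.} 33 (2005).

\bibitem{RRSS01} D.~Randall, G.~Rote, F.~Santos, and J.~Snoeyink, Counting triangulations and pseudo-triangulations of wheels, \emph{Proc. 13th Canadian Conf. Comput. Geom.} (2001).

\bibitem{RSS08} G.~Rote, F.~Santos, and I.~Streinu, Pseudo-triangulations: a survey, \emph{Contemp. Math.} 453 (2008).

\bibitem{SSW11} M.~Sharir, A.~Sheffer, and E.~Welzl, On degrees in random triangulations of point sets, \emph{J. Combin. Theory Ser. A} 118 (2011).

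\bibitem{SW06} M.~Sharir and E.~Welzl, Random triangulations of planar point sets, \emph{Proc. 22nd ACM Symp. Comput. Geom.} (2006).

\end{thebibliography}

\end{document}
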